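\documentclass[12pt]{iopart}
\usepackage{iopams}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\diag{\mathrm{diag}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newenvironment{pf}{\noindent{\em Proof.}\ }{\hfill$\square$\medskip}

\begin{document}

\title{The Cauchy problem of Palatini $f(R)$ gravity with several fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove a criterion for well-posedness, and a nonlinear ill-posedness
theorem, for Palatini $f(R)$ gravity with any number of barotropic fluids
and a non-constant trace of the energy-momentum tensor. With two dust
components the Cauchy problem is ill-posed wherever $f''\neq0$, whatever the
sign of $f''$.
\end{abstract}

\vskip0.5truecm
In \cite{Reply} Faraoni, answering a comment \cite{CVc} on \cite{Cauchy},
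observes that the Cauchy problem of Palatini $f(R)$ gravity is well-posed
when the trace $T$ of the energy-momentum tensor is constant. He argues,
without claiming a proof, that it is probably ill-formulated otherwise,
because second derivatives of $T$ enter the $3+1$ equations. Capozziello and
Vignolo removed this obstruction by passing to the Einstein frame, and gave
{\em sufficient} conditions for well-posedness with one perfect fluid
\cite{CVf} or one Klein-Gordon field \cite{CVs} (see also \cite{CVr}). Olmo
and Sanchis-Alepuz \cite{OS} concluded from a Hamiltonian analysis that the
problem is well-formulated, and saw no reason to doubt its well-posedness in
general. On the other hand, linear cosmological perturbations of dust are
known to acquire an effective sound speed \cite{KK}. To our knowledge there
is no nonlinear ill-posedness theorem for this theory, and no result for
fluids in relative motion.

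Here we treat any finite mixture of barotropic fluids. Theorem~\ref{th1}
gives well-posedness when the roots of an explicit polynomial are real and
of definite type. Theorem~\ref{th2} shows that a non-real root destroys
existence in Sobolev spaces and continuous dependence in $C^\infty$, for the
full nonlinear equations and for data obeying the constraints.
Proposition~\ref{pr} shows that, for causal mixtures with pressure, the cases
left undecided are borderline. Theorem~\ref{th3} evaluates the criterion.
Near General Relativity it says that the fluids must not stream through one
another supersonically, and two dust streams violate it for every $f''\neq0$.

Several ingredients come from elsewhere. In the Einstein frame the mixture
turns out to be a multifluid in the sense of Carter \cite{AC}. The two-stream
instability of such systems was found by a plane wave analysis in \cite{SLAC}
and studied further in \cite{HCA}, and their linear stability about comoving
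states is analyzed in \cite{Gav}. The notion of definite type, and the idea
that an indefinite root can be pushed off the real axis, belong to Krein's
theory \cite{YS}. Theorem~\ref{th2} adapts M\'etivier's results and method
\cite{Met} for unconstrained first order systems to a theory with constraints
and gauge freedom.

We set $8\pi G=1$ and use the signature $(-+++)$. As in \cite{Reply},
$\tilde R$ is the Ricci scalar of the independent connection and
$\phi\equiv f'(\tilde R)$, which we assume positive. The connection is that
of $h_{ab}\equiv\phi g_{ab}$, and the field equations are equivalent to
\begin{eqnarray}
&& G_{ab}[h]=\tau_{ab}\equiv\phi^{-1}T_{ab}-Uh_{ab}\;,\qquad
U\equiv\frac{\phi\tilde R-f}{2\phi^2}\;,\label{ein}\\
&& \tilde Rf'(\tilde R)-2f(\tilde R)=T\;.\label{trace}
\end{eqnarray}
Here $\tilde R$ may be regarded as an auxiliary unknown, since the trace of
eq.~(\ref{ein}) identifies it with $g^{ab}R_{ab}[h]$. Matter consists of $N$
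separately conserved perfect fluids with equations of state $p_A(\rho_A)$,
where
\[
e_A\equiv\rho_A+p_A>0\;,\qquad c_A^2\equiv dp_A/d\rho_A\in[0,1)\;.
\]
The functions $f$ and $p_A$ are smooth. Indices are moved with $h_{ab}$, and
there is no implicit sum over the fluid labels $A,B$.

Let $\nu_A$ be the particle density, $d\ln\nu_A=d\rho_A/e_A$, and let $u_A^a$
be the four-velocity normalized with $h_{ab}$. With $\Omega\equiv\phi^{-1/2}$,
$n_A\equiv\Omega^3\nu_A$, $\mu_A\equiv\Omega e_A/\nu_A$ and
$\pi^A_a\equiv\mu_Au_{Aa}$, the usual Euler equations in the metric $g_{ab}$
read
\be\label{euler}
\partial_a\left(\sqrt{-h}\,n_Au_A^a\right)=0\;,\qquad
u_A^a\left(\partial_a\pi^A_b-\partial_b\pi^A_a\right)=0\;.
\ee
Differentiating eq.~(\ref{trace}) gives
$\Delta\,d\tilde R=\sum_A(1-3c_A^2)e_A\,d\ln n_A$, where
\[
\Delta\equiv f'-\tilde Rf''-\frac{3f''}{2f'}\sum_A(1-3c_A^2)e_A\;.
\]
If $\Delta\neq0$, then $\tilde R$ and $\Omega$ are functions of the
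$n_A$.\footnote{Here and below, implicit functions are taken on the branch
through the initial data.} Define
\be\label{C}
\kappa\equiv-\frac{f''}{2f'\Delta}\;,\quad
z_A\equiv(1-3c_A^2)\sqrt{e_A}\;,\quad
C\equiv\diag(c_A^2)+\kappa zz^T\;.
\ee
For a variation with $y_A\equiv\sqrt{e_A}\,\delta n_A/n_A$ one then has
\be\label{var}
\delta\ln\Omega=\kappa\,z\cdot y\;,\qquad
\sqrt{e_A}\,\delta\ln\mu_A=(Cy)_A\;.
\ee
Equation~(\ref{trace}) also gives $dU=\Omega^4T\,d\ln\Omega$, so that
$\Psi\equiv\Omega^4\sum_Ap_A-U$ satisfies
\be\label{tau}
\tau_{ab}=\sum_An_A\mu_Au_{Aa}u_{Ab}+\Psi h_{ab}\;,\qquad
d\Psi=\sum_An_A\,d\mu_A\;.
\ee
By (\ref{tau}), eqs.~(\ref{euler}) imply that $\tau_{ab}$ has vanishing
$h$-divergence, for any metric $h_{ab}$. No second derivatives of $T$ remain.
The modification of gravity survives in the principal part only as the
rank-one term in $C$, which couples the fluids to each other.

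Freeze $h_{ab}$ and, for a covector $\xi$, put $w_A\equiv u_A\cdot\xi$ and
$q_A\equiv\xi^2+w_A^2$. The principal symbol of eqs.~(\ref{euler}) is
\be\label{symb}
w_A\,\delta\ln n_A+\xi\cdot\delta u_A=0\;,\qquad
w_A\,\delta u_A+(\xi+w_Au_A)\,\delta\ln\mu_A=0\;.
\ee
Its determinant is proportional to $P(\xi)\prod_Aw_A^2$, where
\begin{eqnarray}
&& P\equiv\det\left(w_A^2\delta_{AB}-q_AC_{AB}\right)
=(1-\kappa F)\prod_A\left(w_A^2-c_A^2q_A\right)\;,\label{P}\\
&& F\equiv\sum_A\frac{z_A^2}{m_A}\;,\qquad m_A\equiv d_A-c_A^2\;,\qquad
d_A\equiv\frac{w_A^2}{q_A}\;.\label{F}
\end{eqnarray}
Let the initial spacelike surface $\Sigma$ be $t=0$. We call the data
{\em admissible} if they satisfy the constraints of eq.~(\ref{ein}) and if
$\phi>0$, $\Delta\neq0$ and $P(dt)\neq0$. The last condition says that
$\Sigma$ is not characteristic. Write $\xi=(-\lambda,k)$ with $k$ real and
non-zero. Then $P$ is a real polynomial of degree $2N$ in $\lambda$. Put
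\[
L(\lambda)\equiv\diag(d_A)-C\;,\qquad L'\equiv\partial_\lambda L\;.
\]
The matrix inequality $C<1$ is a causality condition. Indeed, if $\xi$ is
timelike or null, $P$ is the determinant of
$-\xi^2+\diag(\sqrt{q_A})(1-C)\diag(\sqrt{q_A})$, which is then positive
definite. So, when $C<1$, every real root has $\xi$ spacelike and $q_A>0$.
We call the state of the matter at a point
\begin{itemize}
\item {\em stable} if $C<1$ and, for every $k$, all roots of $P$ are real and
$L'$ is definite on $\ker L$ at each root;
\item {\em unstable} if $P$ has a non-real root for some $k$.
\end{itemize}
Neither notion depends on the lapse or the shift.

As fluid variables we take $V=(V_1,\dots,V_N)$, with $V_A=(D_A,\pi^A_i)$ and
$D_A\equiv\sqrt{-h}\,n_Au_A^0$. The Jacobian of $(n_A,u_A)\mapsto V$ is, up
to non-zero factors, the symbol (\ref{symb}) at $\xi=dt$, so it is
invertible. With $v_A^i\equiv u_A^i/u_A^0$ and $E_A\equiv-\pi^A_0$,
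eqs.~(\ref{euler}) become
\be\label{ham}
\fl \partial_tD_A+\partial_i(D_Av_A^i)=0\;,\qquad
\partial_t\pi^A_i+\partial_iE_A
+v_A^j\left(\partial_j\pi^A_i-\partial_i\pi^A_j\right)=0\;,
\ee
which we abbreviate as
\be\label{fluid}
\partial_tV+M^j(V,h)\,\partial_jV=\Theta(V,h,\partial_jh)\;.
\ee
At fixed $h_{ab}$, eq.~(\ref{tau}) shows that
${\cal H}\equiv\sum_AD_AE_A-\sqrt{-h}\,\Psi$ obeys
\be\label{dH}
d{\cal H}=\sum_A\left(E_A\,dD_A+D_Av_A^i\,d\pi^A_i\right)\;.
\ee
The data are $V$ and the fundamental forms $\gamma_{ij},K_{ij}$ of $\Sigma$
with respect to $h_{ab}$.

In harmonic coordinates for $h_{ab}$, eq.~(\ref{ein}) is a system of wave
equations, hence a symmetric hyperbolic system for $(h,\partial h)$, and it
contains no derivative of $V$. Altogether $Y=(V,h,\partial h)$ obeys
\be\label{red}
\partial_tY+{\cal A}^j(Y)\,\partial_jY={\cal B}(Y)\;,
\ee
where ${\cal A}^j$ is block diagonal with fluid block $M^j$. We take unit
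lapse and zero shift on $\Sigma$ and fix $\partial_th_{0a}$ by the harmonic
condition. Since $\tau_{ab}$ is conserved, the standard argument \cite{CB}
applies: if the constraints hold on $\Sigma$, the harmonic condition
propagates, and a solution of (\ref{red}) solves
(\ref{ein})--(\ref{euler}) in the domain of dependence of its data.

\begin{theorem}\label{th1}
Let $\Sigma$ be a three-torus and $s\geq3$ an integer. Let
$(\gamma,K,V)\in H^{s+1}\times H^s\times H^s$ be admissible data, stable at
every point. Then, for some $t_0>0$, the field equations have a solution with
$Y\in C([0,t_0];H^s)$. It is unique in the above gauge and, in $H^{s'}$ for
any $s'<s$, it depends continuously on the data.
\end{theorem}

\begin{pf}
We use the following result \cite{Taylor,MetBook}. Suppose that, for $Y$ near
the range of the data, there is a scalar product depending smoothly on $Y$
and on $k\in S^2$ for which ${\cal A}^jk_j$ is symmetric. Then (\ref{red})
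has a unique local solution in $C([0,t_0];H^s)$ for $s>5/2$. For nearby data
the existence time and the $H^s$ bound are uniform and the solution is
Lipschitz in $L^2$, which gives continuity in $H^{s'}$ by interpolation. It
is therefore enough to construct such a scalar product for $M\equiv M^jk_j$.
A partition of unity reduces this to a neighbourhood of one stable state and
one $k$.

We first split off the vorticity. Let ${\cal I}$ be the $2N$-dimensional
space of variations $X$ with $\delta\pi^A_i=\chi_Ak_i$. By eq.~(\ref{ham}),
$M$ preserves ${\cal I}$ and acts on it by
$(\delta D_A,\chi_A)\mapsto(k_i\,\delta(D_Av_A^i),\delta E_A)$. Let
${\cal V}_A$ be the two-dimensional space in which only $u_A$ varies, with
$\delta u_A$ orthogonal to $u_A$ and to the spacelike covector
$\xi_A=(-k\cdot v_A,k)$. By eq.~(\ref{symb}), $M=k\cdot v_A$ on ${\cal V}_A$.
If an element of $\bigoplus_A{\cal V}_A$ lies in ${\cal I}$, then
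$\mu_A\delta u_A$ and $\chi_A\xi_A$ have the same spatial components and both
annihilate $u_A$. They are thus equal and mutually orthogonal, so they
vanish. Hence
$\mathbb{R}^{4N}={\cal I}\oplus{\cal V}_1\oplus\dots\oplus{\cal V}_N$ is a
smooth invariant splitting, and the eigenvalues of $M$ on ${\cal I}$ are the
roots of $P$.

On ${\cal I}$ define
$J(X,X')\equiv\sum_A(\delta D_A\,\chi'_A+\chi_A\,\delta D'_A)$. By
eq.~(\ref{dH}), $J(MX,X')$ is the Hessian of ${\cal H}$, so $M$ is
$J$-symmetric. An eigenvector $X\in{\cal I}$ has $\delta\pi^A=\chi_A\xi$, that
is, $\delta\mu_A=-w_A\chi_A$ and $\mu_A\delta u_A=\chi_A(\xi+w_Au_A)$. The
first of eqs.~(\ref{symb}) then gives
\[
\fl \chi_A=-\frac{\mu_Aw_A}{q_A}\,\frac{\delta n_A}{n_A}\;,\qquad
\delta D_A=\sqrt{-h}\left[u_A^0-\frac{w_A}{q_A}
\left(\xi^0+w_Au_A^0\right)\right]\delta n_A\;.
\]
Thus $y$ determines $X$, and $Ly=0$ by eq.~(\ref{var}). Since
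$\partial_\lambda w_A=-u_A^0$,
$\partial_\lambda q_A=-2(\xi^0+w_Au_A^0)$ and $n_A\mu_A=\Omega^4e_A$, we find
\[
J(X,X)=\sqrt{-h}\;\Omega^4\;y^TL'y\;.
\]
So $J$ is definite on each eigenspace in ${\cal I}$. There are no Jordan
blocks, because an eigenvector of the form $X=(M-\lambda)X'$ would have
$J(X,X)=0$.

For nearby states and covectors, let $\Pi_l$ be the spectral projector onto
the eigenvalues close to the $l$-th distinct root. It is smooth and commutes
with $M$, and $J$ remains definite on its range, with some sign $\epsilon_l$.
Then $\sum_l\epsilon_lJ(\Pi_lX,\Pi_lX')$ is a smooth scalar product on
${\cal I}$ for which $M$ is symmetric. Adding any smooth scalar product on
each ${\cal V}_A$ completes the construction.
\end{pf}

Can the Cauchy problem survive at an unstable state? A non-real root does not
settle this by itself, since the growing mode might be forbidden by the
constraints or tamed by the nonlinearity. We deal with the constraints first.
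Fix $o\in\Sigma$ and a direction $k$, and choose coordinates centred at $o$
with $\gamma_{ij}(o)=\delta_{ij}$ and $k=dx^1$.

\begin{lemma}\label{lem}
Near smooth admissible data, the constraints are equivalent to an expression
for $V_1$ as a smooth pointwise function of
$\gamma,\partial\gamma,\partial^2\gamma,K,\partial K$ and $V_2,\dots,V_N$.
This function is analytic if $f$ and the $p_A$ are. For every
$X\in\mathbb{C}^{4N}$ there is a constant amplitude
\[
Q_\omega=\left(\omega^{-2}\hat\gamma,\;\omega^{-1}\hat K,\;
\hat V_2,\dots,\hat V_N\right)
\]
such that the variation $Q_\omega e^{i\omega x^1}$ of the free data
$(\gamma,K,V_2,\dots,V_N)$ produces, to first order,
$\delta V=[X+O(|x|+\omega^{-1})]\,e^{i\omega x^1}$.
\end{lemma}

\begin{pf}
With unit lapse and zero shift the constraints are
\[
\fl \frac{2{\cal H}}{\sqrt\gamma}=R[\gamma]+(K^i{}_i)^2-K_{ij}K^{ij}\;,\qquad
\frac{1}{\sqrt\gamma}\sum_AD_A\pi^A_i=\bar\nabla_jK^j{}_i-\bar\nabla_iK^j{}_j\;,
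\]
where $\bar\nabla$ is the connection of $\gamma$. By eq.~(\ref{dH}), the
Jacobian determinant of $({\cal H},\sum_AD_A\pi^A_i)$ with respect to $V_1$ is
\[
D_1^3\left(E_1-v_1^i\pi^1_i\right)=D_1^3\mu_1/u_1^0>0\;,
\]
and the implicit function theorem applies. At $o$, and to leading order in
$\omega$, the right hand sides vary by $\hat\gamma_{22}+\hat\gamma_{33}$ and
by $i(-\hat K_{22}-\hat K_{33},\hat K_{12},\hat K_{13})$. These four numbers
are arbitrary, so $\delta V_1$ is arbitrary too.
\end{pf}

\begin{theorem}\label{th2}
Let smooth admissible data be unstable at $o\in\Sigma$, and let $O$ be a
neighbourhood of $o$. All the data below are admissible and agree with the
given ones outside $O$.

(a) For every integer $s\geq3$ there are data, arbitrarily close to the given
ones in $H^{s+2}\times H^{s+1}\times H^s$, which have no solution with
$Y\in L^\infty([0,t_0];H^s(O'))$. This holds for every $t_0>0$, every
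neighbourhood $O'$ of $o$, and every choice of lapse and shift.

(b) Suppose that $f$ and the $p_A$ are analytic near the values taken at $o$.
Then there is a sequence of smooth data converging to the given ones in
$C^\infty$, with smooth local solutions on which
\be\label{blow}
\sup\,\left(h^{ab}+2u_1^au_1^b\right)\partial_a\phi\,\partial_b\phi
\;\longrightarrow\;\infty\;.
\ee
These solutions are defined on regions which shrink to $o$, each contained in
the domain of dependence of its base in $\Sigma$.
\end{theorem}

The quantity in (\ref{blow}) is a scalar. Part (b) therefore shows that
existence, local uniqueness and continuous dependence cannot all hold, in any
gauge and with any loss of derivatives. This matters for dust, which is only
weakly hyperbolic already in General Relativity \cite{SHB}. In the proof,
$\lesssim$ hides constants independent of the frequency $\omega$.

\medskip\noindent{\em Proof of (a).}
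Let $\ell$ be a left eigenvector of $M^1$ at $o$ whose eigenvalue has
$\mathrm{Im}\,\lambda>0$. A change of lapse and shift leaves $V|_\Sigma$
unchanged, multiplies $M^1$ by a positive number and adds a real multiple of
the identity. The same $\ell$ thus serves in every gauge. Choose $X$ with
$\ell X=1$ and a real, smooth, non-zero function $a$ supported in $1<|x|<2$.
Put $\omega_l=4^l$ and $a_l(x)=\omega_l^{3/4}a(\omega_l^{1/2}x)$. Add to the
free data
\[
\sum_{l\geq l_0}l^{-1}\,\omega_l^{-s}\,a_l(x)\;
\mathrm{Re}\left(Q_{\omega_l}e^{i\omega_lx^1}\right)
\]
and determine $V_1$ by Lemma~\ref{lem}. The terms have disjoint supports and
change the data by $O(1/l)$ in the stated norm. The total change is therefore
small for large $l_0$, and the state at $o$ is unchanged. On the support of
$a_l$ the function $W\equiv\partial_1^sV$ changes by
$l^{-1}a_l\,\mathrm{Re}(i^sXe^{i\omega_lx^1})$, up to an error
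$O(\omega_l^{-1/2})$ in $L^2$. The original smooth $W$ contributes
$O(\omega_l^{-3/4})$ to the next integral, so
\be\label{I}
I_l\equiv\int a_l\,e^{-i\omega_lx^1}\,\ell W\big|_{t=0}\,d^3x
=\frac{i^s}{2l}\,\|a\|_{L^2}^2+O(2^{-l})\;.
\ee

Suppose that a solution exists. Since $s\geq3$, eq.~(\ref{fluid}) shows that
$M^j$ is Lipschitz in $(t,x)$ near the origin. By the Moser product and
commutator estimates, $\partial_tW+\partial_j(M^jW)$ belongs to
$L^\infty_tL^2_x$ there, as does $W$. Test this equation against
\[
\Phi=\vartheta(t)\,a_l(x)\,e^{-i\omega_l(x^1-\lambda t)}\,\ell\;,
\]
where $\vartheta$ is a cutoff equal to one near $t=0$. Because
$\ell(M^1-\lambda)=O(t+|x|)$,
\[
\|\Phi\|_{L^2}+\|\partial_t\Phi+\partial_j\Phi\,M^j\|_{L^2}
\lesssim\left(\omega_l^{1/2}+\omega_lt\right)
e^{-\omega_lt\,\mathrm{Im}\,\lambda}\;.
\]
Integration by parts gives $|I_l|\lesssim\omega_l^{-1/2}=2^{-l}$, which
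contradicts eq.~(\ref{I}). \hfill$\square$

\medskip\noindent{\em Proof of (b).}
Fix an integer $m\geq2$. It suffices to find data within $1/m$ of the given
ones in $C^{m-1}$ for which the supremum in (\ref{blow}) exceeds $m$, on a
region of size less than $1/m$. Using a cutoff, we first replace the free
data in a small ball by their Taylor polynomials of high order. This changes
the data as little as we wish in $C^{m-1}$ and preserves the state at $o$. We
may thus assume that the data are analytic near $o$. Let $Y_0(t,x)$ be the
Cauchy-Kovalevskaya solution of eq.~(\ref{red}), and
${\cal A}_0\equiv{\cal A}^1(Y_0(0,0))$.

Let $\lambda$ be an eigenvalue of ${\cal A}_0$ with the largest imaginary part
$\beta>0$. It belongs to the fluid block, since the other block has real
spectrum. Let $X$ be an eigenvector in the fluid block. It has
$\delta\ln\Omega\neq0$, for otherwise eqs.~(\ref{symb}) would split into those
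of ordinary single fluids, whose roots are real. Put $\eta=\beta/(8m)$. A
rescaled Jordan basis provides a Hermitian norm in which the anti-Hermitian
part of ${\cal A}_0$ has norm at most $\beta+\eta$.

Add $\omega^{-m}\,\mathrm{Re}(Q_\omega e^{i\omega x^1})$ to the free data, with
a fixed cutoff equal to one near $o$, and solve the constraints by
Lemma~\ref{lem}. The change tends to zero in $C^{m-1}$ as $\omega\to\infty$.
We look for a solution $Y=Y_0+Z(t,x,\theta)$, with $\theta=\omega x^1$. It is
enough to solve
\begin{eqnarray*}
\fl \partial_tZ+\omega{\cal A}_0\partial_\theta Z={\cal R}
&\equiv&\omega\left[{\cal A}_0-{\cal A}^1(Y)\right]\partial_\theta Z
-{\cal A}^j(Y)\,\partial_jZ\\
&&+\,{\cal B}(Y)-{\cal B}(Y_0)
-\left[{\cal A}^j(Y)-{\cal A}^j(Y_0)\right]\partial_jY_0\;,
\end{eqnarray*}
with $x$ and $\theta$ treated as independent. For
$Z=\sum Z_{l\alpha}(t)\,x^\alpha e^{il\theta}$ define
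\begin{eqnarray*}
&& \|Z\|\equiv\sum_{l,\alpha}|Z_{l\alpha}|\,r^{|\alpha|}e^{\psi|l|}\;,\\
&& r(t)=\omega^{-1/2}-\omega^{1/3}t\;,\qquad
\psi(t)=\left(m-1/2\right)\ln\omega-(\beta+2\eta)\,\omega t\;.
\end{eqnarray*}
We work up to the time $t_*=O(\omega^{-1}\ln\omega)$ at which $\psi=1$, so that
$r\geq\omega^{-1/2}/2$ for large $\omega$. On scalars this is a Banach algebra
norm, and it dominates the supremum over $|x^j|\leq r$,
$|\mathrm{Im}\,\theta|\leq1$.

The homogeneous equation has the solution
$Z^L=\omega^{-m}\,\mathrm{Re}(Xe^{i(\theta-\omega\lambda t)})$. The initial
value $Z(0)$ is a convergent power series in $x$, $\omega^{-1}$ and
$\omega^{-m}e^{\pm i\theta}$. Each of these has norm at most $\omega^{-1/2}$,
so Lemma~\ref{lem} gives
\[
\|Z(0)\|\lesssim\omega^{-1/2}\;,\qquad
\|Z(0)-Z^L(0)\|\lesssim\omega^{-1}\;.
\]
Each coefficient satisfies
$d|Z_{l\alpha}|/dt\leq(\beta+\eta)\omega|l||Z_{l\alpha}|+|{\cal R}_{l\alpha}|$.
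Summing with the weights,
\be\label{en}
\frac{d}{dt}\|Z\|+\eta\omega\|\partial_\theta Z\|
+\omega^{1/3}\sum_j\|\partial_jZ\|\leq\|{\cal R}\|\;.
\ee
As long as $\|Z\|\leq2\|Z(0)\|$ we have
$\|Y-Y_0(0,0)\|\lesssim\omega^{-1/2}$, and hence
\[
\|{\cal R}\|\lesssim\omega^{1/2}\|\partial_\theta Z\|
+\sum_j\|\partial_jZ\|+\|Z\|\;.
\]
For large $\omega$ the first two terms are absorbed by half of the
corresponding terms in (\ref{en}). Since $t_*\to0$, the bound on $\|Z\|$
persists up to $t_*$, and
\be\label{R}
\fl \int_0^{t_*}\left(\eta\omega\|\partial_\theta Z\|
+\omega^{1/3}\sum_j\|\partial_jZ\|\right)dt\lesssim\omega^{-1/2}\;,\qquad
\int_0^{t_*}\|{\cal R}\|\,dt\lesssim\omega^{-5/6}\;.
\ee
These estimates hold uniformly for the ordinary differential equations
obtained by truncating the sums over $l$ and $\alpha$. The truncated solutions
are uniformly bounded holomorphic functions of $(x,\theta)$, and the equation
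bounds their time derivatives on smaller domains. A subsequence therefore
converges to a smooth solution on $0\leq t\leq t_*$, $|x|<r(t)/2$. The side of
this region moves inward faster than light, so the region lies in the domain
of dependence of its base, and the full field equations hold on it.

Inequality (\ref{en}) also holds for $Z-Z^L$. With (\ref{R}) it gives
$\|Z-Z^L\|\lesssim\omega^{-5/6}$. On the other hand, our choice of $\eta$
gives $\beta\omega t_*\geq(m-3/4)\ln\omega-1$, so the amplitude of $Z^L$ at
$t_*$ is at least a constant times $\omega^{-3/4}$. Since $X$ has
$\delta\ln\Omega\neq0$, the function $\phi(t_*,\cdot)$ varies by at least a
constant times $\omega^{-3/4}$ over one wavelength $2\pi/\omega$. Thus
$|\partial_1\phi|\gtrsim\omega^{1/4}$ somewhere. The quadratic form in
(\ref{blow}) is uniformly positive definite on the region, and taking
$\omega$ large ends the proof. \hfill$\square$

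\medskip
A causal state can be neither stable nor unstable, but such states are
borderline in the following sense.

\begin{proposition}\label{pr}
Let $C<1$, and let $c_A>0$ and $\kappa z_A\neq0$ for all $A$. If the state is
not stable, an arbitrarily small change of the numbers $c_A^2,z_A,\kappa$
makes it unstable.
\end{proposition}

\begin{pf}
We may assume that all roots are real. At some root there is then a real
$y\neq0$ with $Ly=0$ and $y^TL'y=0$. The matrix $L'=\diag(d_A')$ does not
depend on the numbers to be changed, and $Ly=0$ reads $m_Ay_A=\sigma z_A$,
with $\sigma\equiv\kappa\,z\cdot y$.

If $\sigma\neq0$, no $m_A$ vanishes, $F=1/\kappa$ and
$F'=-\sigma^{-2}y^TL'y=0$. The function $F$ is not constant, because
$P\not\equiv0$. Near a real critical point it therefore takes real values
arbitrarily close to $1/\kappa$ at non-real $\lambda$, and it suffices to
change $\kappa$.

If $\sigma=0$, let $I$ be the set of $A$ with $y_A\neq0$. On $I$ we have
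$m_A=0$, and $d_A'\neq0$ because $c_A>0$. First change $c_A^2$ for $A\notin I$
so that $m_A\neq0$ there. Take a small $\sigma\neq0$ and set
$y_A=\sigma z_A/m_A$ for $A\notin I$. For one $B\in I$, change $y_B$ by
$O(\sigma^2)$ to restore $y^TL'y=0$, and change $z_B$ by $O(\sigma)$ so that
$\kappa\,z\cdot y=\sigma$. Finally change $c_A^2$ for $A\in I$ so that
$m_A=\sigma z_A/y_A$. We are now in the first case.
\end{pf}

Which mixtures are stable? Let $v_{AB}$ be the relative speed of two fluids,
which is the same in both frames, and let
\[
c_{AB}\equiv\frac{c_A+c_B}{1+c_Ac_B}
\]
be the relativistic sum of their sound speeds. In (iii) and (iv) below,
``small $\kappa$'' is meant at fixed $u_A,c_A,e_A$. Near General Relativity
$\kappa\simeq-f''/2$.

\begin{theorem}\label{th3}
(i) If $c_1=c_2=0$, $u_1\neq u_2$ and $f''\neq0$, the state is unstable,
whatever other fluids are present.

(ii) If $C<1$ and for every $k$ there is a real $\lambda_0$ with $\xi$
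spacelike and $L(\lambda_0)<0$, the state is stable.

(iii) Let all $c_A>0$. If $v_{AB}<c_{AB}$ for all pairs, the state is stable
for every $\kappa\geq0$ with $C<1$, and for all small $\kappa<0$. If
$v_{AB}>c_{AB}$ for a pair with $z_Az_B\neq0$, and no pair has
$v_{AB}=c_{AB}$, the state is unstable for all small $\kappa\neq0$.

(iv) Let $c_1=0$, $c_2>0$ and $z_2\neq0$, and let any other fluid be radiation
($c_A^2=1/3$). If $v_{12}>c_2$, the state is unstable for all small
$\kappa\neq0$.
\end{theorem}

\begin{pf}
By eq.~(\ref{P}), instability follows from a non-real solution of
$\kappa F=1$.

(i) The covectors annihilating $u_1$ and $u_2$ form a spacelike two-plane. On
it the quadratic form $w_A^2-c_A^2q_A$ vanishes identically only if $c_A=0$
and $u_A$ lies in the span of $u_1,u_2$. Let $I$ be the set of such $A$.
Choose $\xi_*\neq0$ in the plane at which none of the other forms vanishes.
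Choose a real covector $\xi'$ such that the numbers
$a_A\equiv u_A\cdot\xi'/u_A^0$ satisfy $a_1\neq a_2$. For
$\xi=\xi_*+\epsilon(\xi'-\zeta\,dt)$ and $\epsilon\to0$,
\[
\epsilon^2\left(F-\frac1\kappa\right)\;\longrightarrow\;
\xi_*^2\sum_{A\in I}\frac{e_A}{(u_A^0)^2\,(\zeta-a_A)^2}\;,
\]
locally uniformly off the real $\zeta$ axis. The limit has at least two
distinct poles, so its numerator has degree at least two. It has no real
zeros, hence it has non-real ones. By Hurwitz's theorem they persist for small
$\epsilon$.

(ii) The covector $\xi$ is spacelike on an open interval of $\lambda$. At both
ends $d_A=1$, so $L=1-C>0$. Between $\lambda_0$ and either end, the number of
positive eigenvalues of $L$ therefore changes by $N$. At a root with
$\dim\ker L=\varrho$ this number changes by at most $\varrho$, while $\det L$
vanishes to order at least $\varrho$. Since $P$ has degree $2N$, all its roots
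lie in the interval and both bounds are attained at each of them. The order
being $\varrho$ means that $L'$ is non-degenerate on $\ker L$. The change is
then the signature of $L'$ on $\ker L$, so $L'$ is definite there.

(iii) Let ${\cal S}_A$ be the open ellipsoid of coordinate velocities $v$ whose
speed relative to $u_A$ is less than $c_A$. In terms of rapidity it is a ball
of radius $\mathrm{artanh}\,c_A$. Hence ${\cal S}_A$ and ${\cal S}_B$ overlap,
touch or are separated according as $v_{AB}$ is less than, equal to or greater
than $c_{AB}$. In the rest frame of $u_A$ one sees that $m_A<0$ exactly when
the plane $k\cdot v=\lambda$ meets ${\cal S}_A$. The two simple zeros
$\lambda_A^-<\lambda_A^+$ of $m_A$ are thus the infimum and supremum of
$k\cdot v$ on ${\cal S}_A$. Their gradients in $k$ are the points of tangency.
If $z_A\neq0$, the residue of $z_A^2/m_A$ at $\lambda_A^\pm$ has the sign
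$\pm$.

If all pairs overlap, then $\max_A\lambda_A^-<\min_A\lambda_A^+$ for every
$k$. At the midpoint $\lambda_0$ of these two numbers $\xi$ is spacelike and
all $m_A$ are negative, uniformly in $|k|=1$. Since
$L=\diag(m_A)-\kappa zz^T$, part (ii) applies.

If ${\cal S}_A$ and ${\cal S}_B$ are separated, then $\lambda_A^+-\lambda_B^-$
is negative for some $k$ and positive for $-k$. So
$\lambda_A^+=\lambda_B^-=\lambda_*$ at some $k_*\neq0$. Let $\lambda_i(k)$ be
all the poles of the terms of $F$ which equal $\lambda_*$ at $k_*$, and let
$r_i$ be their residues there. Two of them with residues of opposite signs
have different gradients, since no two ellipsoids touch. For generic $k'$
they also have different slopes $a_i\equiv k'\cdot\nabla\lambda_i(k_*)$. Take
a real $\sigma\neq0$ and put $k=k_*+\kappa\sigma k'$ and
$\lambda=\lambda_*+\kappa\sigma\zeta$. As $\kappa\to0$,
\[
\kappa F\;\longrightarrow\;\frac{{\cal G}(\zeta)}{\sigma}\;,\qquad
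{\cal G}(\zeta)\equiv\sum_i\frac{r_i}{\zeta-a_i}\;.
\]
Since ${\cal G}$ has residues of both signs, its imaginary part takes both
signs in the upper half plane. The image of that half plane is open and
connected, so it contains a real number $\sigma\neq0$. With this $\sigma$,
Hurwitz's theorem gives a non-real root for all small $\kappa\neq0$.

(iv) Radiation has $z_A=0$ and does not contribute to $F$. Near
$\lambda_1\equiv k\cdot v_1$ we have
$z_1^2/m_1=b^2(\lambda-\lambda_1)^{-2}[1+O(\lambda-\lambda_1)]$, with $b(k)>0$.
For $\kappa<0$, choose $k$ with $\lambda_1\neq\lambda_2^\pm$ and put
$\lambda=\lambda_1+|\kappa|^{1/2}\zeta$. Then $\kappa F\to-b^2/\zeta^2$, which
equals one at $\zeta=\pm ib$. For $\kappa=\epsilon^4>0$, note that $v_1$ lies
outside the closure of ${\cal S}_2$, so $\lambda_2^+-\lambda_1$ takes both
signs on $|k|=1$. For small $\epsilon$ there is thus a unit $k$ with
$\lambda_2^+=\lambda_1-\epsilon^2b$. Let $r_2>0$ be the residue of $F$ at
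$\lambda_2^+$ and put $\lambda=\lambda_2^++\epsilon^3\zeta$. Then
\[
\epsilon^{-1}(\kappa F-1)=\frac{2\zeta}{b}+\frac{r_2}{\zeta}+O(\epsilon)\;,
\]
where $b$ and $r_2$ stay in a compact subset of $(0,\infty)$. By Rouch\'e's
theorem there are roots near $\zeta=\pm i\sqrt{br_2/2}$.
\end{pf}

For comoving fluids, part (ii) with $w_A=0$ shows that $0<C<1$ implies
stability. If instead $C$ has a negative eigenvalue, $P$ has a positive
definite quadratic factor and the state is unstable. For one fluid $C$ is the
squared sound speed in the Einstein frame. We thus recover the strict form of
the condition of \cite{CVf}, and Theorem~\ref{th2} shows that $C\geq0$ is also
necessary. With two dust components no choice of sign helps.

\begin{corollary}
Let the matter include two dust fluids, $p_1\equiv p_2\equiv0$. Then the
conclusions of Theorem~\ref{th2} hold for {\em all} smooth admissible data, at
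every point $o$ where $f''\neq0$ (with the same analyticity assumption in
part (b)).
\end{corollary}

\begin{pf}
If $u_1\neq u_2$ at $o$, apply Theorem~\ref{th3}(i). Suppose that $u_1=u_2$ at
$o$. Taking $\nu_A=\rho_A$ for dust, this means $\pi^1_i=\pi^2_i$. Vary the
free datum $\pi^2_i$ near $o$. By eq.~(\ref{dH}), the constraints at $o$ are
preserved to first order by $\delta D_1=0$ and
$\delta\pi^1_i=-(D_2/D_1)\,\delta\pi^2_i$, which separates the two velocities.
The given data are therefore a $C^\infty$ limit of data unstable at $o$, and a
diagonal argument concludes.
\end{pf}

As an example, take $f=\tilde R+\alpha\tilde R^2$ with dust of total density
$\rho$ and $|\alpha|\rho$ small. Then $\kappa=-\alpha/(1-\alpha\rho)$. One dust
component gives a well-posed problem for $\alpha<0$, as found in \cite{CVf},
and an ill-posed one for $\alpha>0$. Two components give an ill-posed problem
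for every $\alpha\neq0$.

A non-constant trace is thus not the obstruction that \cite{Reply} expected,
but neither is the theory well-posed in general, as \cite{OS} suggested. The
negative results concern the matter used in cosmology. If cold dark matter
and baryons are modelled as two dust fluids, the Corollary applies even to
Friedmann-Lema\^{\i}tre-Robertson-Walker data, and well-posedness requires
$f''=0$ at the curvatures involved. Giving the baryons a pressure does not
help when they stream supersonically through the dark matter, as they do after
recombination \cite{TH}: this is case (iv) of Theorem~\ref{th3}. Our theorems
take the perfect fluid description literally at all wavelengths. They do not
cover kinetic or viscous matter, fluid-vacuum boundaries, or states which
violate $C<1$ but have only real roots.

\end{document}
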